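\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\B}{{\mathbf B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qQ}{\operatorname{q}}
\newcommand{\rmax}{\mathrm{r}_{\max}}
\newcommand{\qq}{\mathbin{\sim_{\scriptscriptstyle{\QQ}}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
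\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}

\renewcommand\labelenumi{{\rm (\roman{enumi})}}
\renewcommand\theenumi{{\rm (\roman{enumi})}}

\title{Terminal weak Fano threefolds of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a terminal weak Fano threefold whose canonical class is divisible by
an integer $q\ge 3$ exceeding the index of every point of $X$. We prove that the
anticanonical model of $X$ belongs to one of thirty families of weighted
projective spaces and weighted hypersurfaces. We also prove that every terminal
weak Fano threefold of Fano index at least $8$ satisfies this condition, is
$\QQ$-factorial, and has Picard rank $1$.
\end{abstract}
\maketitle

\section{Introduction}
By a \textit{terminal weak Fano threefold} we mean a projective threefold $X$ with
terminal singularities such that $-K_X$ is nef and big. If moreover $X$ is
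$\QQ$-factorial and has Picard rank $1$, it is called a \textit{$\QQ$-Fano threefold}.
The \textit{Fano index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\qq qA$
for a Weil divisor $A$. We denote by $\rmax(X)$ the largest of the local Gorenstein
indices of the points of $X$, and we put
\[
\R(X,A):=\bigoplus_{m\ge 0}H^0(X,mA).
\]
Our starting point is the following result of Prokhorov.

\begin{theorem}[\cite{P10}, \cite{P22}]
\label{thm:13}
A $\QQ$-Fano threefold of Fano index $13$ is either $\PP(1,3,4,5)$ or a
hypersurface $X_{12}\subset\PP(3,4,5,6,7)$.
\end{theorem}

We show that this is an instance of a general criterion, which needs no
assumption on the Picard rank or on $\QQ$-factoriality.

\begin{theorem}
\label{thm:main}
Let $X$ be a terminal weak Fano threefold. Suppose that $-K_X\sim qA$, where $A$
is a Weil divisor, $q\ge 3$, and
\[
q>\rmax(X).
\]
Then $\R(X,A)$ is the graded coordinate ring of a weighted projective space or a
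weighted hypersurface from Table~{\rm\ref{table}}. In particular, the anticanonical
model of $X$, which is $X$ itself when $-K_X$ is ample, is one of these varieties.
\end{theorem}

All thirty cases occur, since the general member of each family is a $\QQ$-Fano
threefold with the indicated basket \cite{BS}. For large Fano index no hypothesis
on the local indices is needed.

\begin{theorem}
\label{thm:8}
Let $X$ be a terminal weak Fano threefold with $\qQ(X)\ge 8$. Then $X$ is
$\QQ$-factorial, $\Cl(X)\simeq\ZZ$, and $X$ belongs to one of the families
{\rm 19--30} of Table~{\rm\ref{table}}. In particular, Theorem~{\rm\ref{thm:13}}
holds for all terminal weak Fano threefolds.
\end{theorem}

\begin{table}[p]
\caption{The thirty families. Exponents denote repeated entries. The last six
columns are defined in \ref{not:curve} and \ref{not:points}.}
\label{table}
\small
\renewcommand{\arraystretch}{1.13}
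\[
\begin{array}{|r|r|l|l|l||c|c|c||c|c|c|}
\hline
\text{No.}&q&\Proj\R(X,A)&\B&A^3&\kappa&\sigma&\deg\Gamma&u&v&e\\
\hline
1&3&X_2\subset\PP^4&\varnothing&2&1&0&2&1&1&2\\
2&3&X_3\subset\PP(1^4,2)&(2)&3/2&1&0&3/2&1&1&3\\
3&3&X_4\subset\PP(1^3,2^2)&(2^2)&1&1&0&1&1&2&2\\
4&3&X_6\subset\PP(1^2,2^2,3)&(2^3)&1/2&1&0&1/2&2&3&2\\
\hline
5&4&\PP^3&\varnothing&1&2&0&1&1&-&1\\
6&4&X_4\subset\PP(1^3,2,3)&(3)&2/3&2&0&2/3&1&2&2\\
7&4&X_6\subset\PP(1^2,2,3^2)&(3^2)&1/3&2&0&1/3&2&3&2\\
\hline
8&5&\PP(1^3,2)&(2)&1/2&3&0&1/2&1&-&1\\
9&5&X_4\subset\PP(1^2,2^2,3)&(2^2,3)&1/3&3&1&1/3&2&2&2\\
10&5&X_6\subset\PP(1^2,2,3,4)&(2,4)&1/4&3&0&1/4&2&3&2\\
11&5&X_6\subset\PP(1,2^2,3^2)&(2^3,3^2)&1/6&2&1&1/3&2&3&2\\
12&5&X_{10}\subset\PP(1,2,3,4,5)&(2^2,3,4)&1/12&2&2&1/6&3&5&2\\
\hline
13&6&X_6\subset\PP(1^2,2,3,5)&(5)&1/5&4&0&1/5&2&3&2\\
\hline
14&7&\PP(1^2,2,3)&(2,3)&1/6&5&1&1/6&2&-&1\\
15&7&X_6\subset\PP(1,2^2,3,5)&(2^3,5)&1/10&4&1&1/5&2&3&2\\
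16&7&X_6\subset\PP(1,2,3^2,4)&(2,3^2,4)&1/12&4&2&1/6&3&3&2\\
17&7&X_8\subset\PP(1,2,3,4,5)&(2^2,3,5)&1/15&4&3&2/15&3&4&2\\
18&7&X_{14}\subset\PP(2,3,4,5,7)&(2^3,3,4,5)&1/60&2&6&1/10&4&7&2\\
\hline
19&8&X_6\subset\PP(1,2,3^2,5)&(3^2,5)&1/15&5&2&2/15&3&3&2\\
20&8&X_{10}\subset\PP(1,2,3,5,7)&(3,7)&1/21&5&2&2/21&3&5&2\\
21&8&X_{12}\subset\PP(1,3,4,5,7)&(5,7)&1/35&4&4&3/35&5&4&3\\
\hline
22&9&X_6\subset\PP(1,2,3,4,5)&(2,4,5)&1/20&6&4&1/10&4&3&2\\
23&9&X_{12}\subset\PP(2,3,4,5,7)&(2^3,5,7)&1/70&4&5&3/35&5&4&3\\
\hline
24&11&\PP(1,2,3,5)&(2,3,5)&1/30&8&3&1/15&3&-&1\\
25&11&X_{12}\subset\PP(1,4,5,6,7)&(2,5,7)&1/70&6&5&2/35&5&6&2\\
26&11&X_{10}\subset\PP(2,3,4,5,7)&(2^2,3,4,7)&1/84&6&6&1/14&4&5&2\\
\hline
27&13&\PP(1,3,4,5)&(3,4,5)&1/60&9&5&1/20&4&-&1\\
28&13&X_{12}\subset\PP(3,4,5,6,7)&(2,3^2,5,7)&1/210&6&7&2/35&5&6&2\\
\hline
29&17&\PP(2,3,5,7)&(2,3,5,7)&1/210&12&7&1/35&5&-&1\\
\hline
30&19&\PP(3,4,5,7)&(3,4,5,7)&1/420&12&9&1/35&5&-&1\\
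\hline
\end{array}
\]
\end{table}

The bounds in both theorems are sharp. The equality $q=\rmax(X)$ is impossible,
and Theorem~\ref{thm:main} fails for $q=\rmax(X)-1$: take the $\QQ$-Fano threefold
$\PP^3/\boldsymbol\mu_5$, where $q=4$, or the quotient of
$X_6\subset\PP(1,2,3^2,4)$ by an involution given in \cite[\S3]{P19}, where $q=7$.
It fails for $q=2$ because of $\PP^1\times\PP^1\times\PP^1$. Finally,
\[
\{x_2x_4=x_3x_3'\}\subset\PP(1,2,3,3,4)
\]
is a terminal Fano threefold of index $7$ which is not $\QQ$-factorial at its node.
Threefolds with $q\le 7$ and $\rmax(X)>q$ are not classified here.

The closest predecessor of Theorem~\ref{thm:main} is due to Sano \cite{Sano}. It
applies to Fano threefolds for which $q$ exceeds the \textit{least common multiple}
of the local indices; these are the cases 1--8, 10, 13, and 14. Among $\QQ$-Fano
threefolds, Prokhorov characterized the families 24, 27, 29, 30 in \cite{P10}, the
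families 9, 15, 19, 20, 22 in \cite{P13}, the family 16 in \cite{P16}, and the
family 28 in \cite{P22}. The list of numerical types of $\QQ$-Fano threefolds of
index $\ge 8$ was completed by H.~Liu and J.~Liu \cite{LL}. For $q\ge 8$ we rely on
the numerical results of \cite{P10} and \cite{LL}, which involve computer searches.
The hypothesis $q>\rmax(X)$ was suggested by Shokurov's conjectures on singularities
of large minimal log discrepancy, applied to the cone $\Spec\R(X,A)$ (cf.~\cite{LZ}).

The proofs rest on two observations. First, the minimal model program preserves
discrepancies modulo $q$. If $q>\rmax(X)$, this rules out every step except weighted
blowdowns to smooth points (Lemma~\ref{lemma:step}). Second, two sections of lowest
degree cut out a curve, possibly reducible or non-reduced, on which sections can be
found by duality (Lemma~\ref{lemma:duality}). This step adapts the proof of the curve
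embedding theorem of Catanese, Franciosi, Hulek, and Reid \cite{CFHR} to graded rings.
We obtain a regular sequence in $\R(X,A)$ whose quotient has length at most $3$, and
Theorem~\ref{thm:main} follows by the hyperplane section principle, as in \cite{Sano}
and \cite{P13}.

\section{Preliminaries}
\subsection{Notation.}
The ground field is $\CC$. For a terminal threefold $X$:
\begin{itemize}
\item $\B(X)$ is the basket \cite{Reid}, usually recorded as a list of indices;
\item $N=N(X)$ is the least common multiple of the local indices;
\item $a(F,X)$ is the discrepancy of a prime divisor $F$ over $X$.
\end{itemize}
For a graded ring $T$, we write $\mm$ for its irrelevant ideal, $\omega_T$ for its
canonical module, and $\mathrm{p}_T(t)$ for its Hilbert series. A ``case'' always
means a row of Table~\ref{table}.

\begin{proposition}
\label{prop:terminal}
Let $X\ni P$ be a terminal threefold point of index $n$.
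\begin{enumerate}
\item\label{t:cl}
If $D$ is a $\QQ$-Cartier Weil divisor, then $nD$ is Cartier at $P$
\textup{\cite[\S5]{Kawamata88}}.
\item\label{t:min}
If $P$ is singular, then some divisor with center $P$ has discrepancy $1/n$
\textup{\cite{Kawamata92}, \cite{Markushevich}}.
\item\label{t:quot}
If $n>1$ and $P$ is a cyclic quotient, then the discrepancies $<1$ over $P$ are
$1/n,\dots,(n-1)/n$, each attained once \textup{\cite{Reid}}. A Mori divisorial
contraction to $P$ has discrepancy $1/n$ \textup{\cite{Kawamata96}}.
\item\label{t:smooth}
A Mori divisorial contraction to a smooth point is a weighted blowup with weights
$(1,w_1,w_2)$, where $\gcd(w_1,w_2)=1$ \textup{\cite{Kawakita01}}.
\item\label{t:cA}
Let $P$ be a singular point of type $\mathrm{cA}/n$, $n\ge1$. A Mori divisorial
contraction to $P$ with discrepancy $a/n$, $a\ge 5$, is a weighted blowup of
$\{y_1y_2+\phi(y_3^n,y_4)=0\}/\boldsymbol\mu_n$ with weights
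$\frac1n(w_1,w_2,a,n)$, where $a$ divides $w_1+w_2$
\textup{\cite{Kawakita02}, \cite{Kawakita03}, \cite{Kawakita05}}.
\end{enumerate}
\end{proposition}

In \ref{t:smooth} and \ref{t:cA} the exceptional divisor contains cyclic quotient
points of indices $w_1$ and $w_2$ (smooth points if $w_i=1$). By \ref{t:cl}, if
$-K_X\sim qA$, then $n$ is prime to $q$ and equals the Cartier index of $A$ at $P$.
Since terminal singularities are isolated, \ref{t:cl} also shows that on a projective
$X$ the intersection number of three $\QQ$-Cartier Weil divisors lies in $\frac1N\ZZ$.
An odd index occurring once in the basket comes from a cyclic quotient point.

\begin{proposition}
\label{prop:QFano}
Let $Y$ be a $\QQ$-Fano threefold.
\begin{enumerate}
\item\label{Q:list}
If $\qQ(Y)\ge 8$, then $\Cl(Y)=\ZZ\cdot A_Y$ with $A_Y$ ample, and the Fano index,
the basket, and the Hilbert series of $\R(Y,A_Y)$ are as in one of the cases
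{\rm 19--30} \textup{\cite[1.4, 3.5, 3.6]{P10}, \cite[\S1]{LL}}.
\item\label{Q:tors}
If $\Cl(Y)$ has an element of prime order $p$, then the entries of $\B(Y)$ divisible
by $p$ add up to at least $16$ \textup{\cite[Proposition~2.9]{P10}}.
\end{enumerate}
\end{proposition}

For $q\le 7$ the numerical classification that we need can be done by hand.

\begin{lemma}
\label{lemma:RR}
Let $X$, $A$, $q$ be as in Theorem~{\rm\ref{thm:main}}, and let $q\le 7$. Then $q$,
$\B(X)$, and the Hilbert series of $\R(X,A)$ are as in one of the cases {\rm 1--18}.
\end{lemma}

\begin{proof}
Write the points of the basket as $\frac1n(c,-c,q)$, so that $\OOO(A)$ is the sheaf
of semi-invariants of weight $1$. By the orbifold Riemann--Roch formula \cite{Reid},
$\chi(mA)$ is the sum of a cubic polynomial in $m$ with leading coefficient $A^3/6$
and of the terms
\[
\frac1n\sum_{\zeta^n=1,\ \zeta\ne1}
\frac{\zeta^{-m}}{(1-\zeta^c)(1-\zeta^{-c})(1-\zeta^q)},
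\]
one for each point of the basket. By Kawamata--Viehweg vanishing,
$\chi(mA)=h^0(mA)$ for $m>-q$. Thus $\chi(\OOO_X)=1$, $\chi(-qA)=-1$, and
$\chi(mA)=0$ for $-q<m<0$.

Let $k_n$ be the number of points of index $n$ with $c=\pm1$, and let $k_5'$ be the
number of points of index $5$ with $c=\pm2$. Consider the third difference
$\sum_{j=0}^3(-1)^j\binom3j\chi((m-j)A)$. It turns the cubic polynomial into $A^3$
and multiplies the summand indexed by $\zeta$ by $(1-\zeta)^3$. Evaluating it at
$m=0$, also at $m=-1$ if $q\ge5$, and also at $m=-2$ if $q=7$, we get
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
q=3:& A^3+\frac12k_2=2;\\
q=4:& A^3+\frac13k_3=1;\\
q=5:& A^3+\frac12k_2-\frac13k_3+\frac14k_4=1,\qquad
      A^3-\frac12k_2+\frac23k_3+\frac14k_4=0;\\
q=6:& A^3+\frac15k_5+\frac45k_5'=1,\qquad A^3+\frac15k_5-\frac15k_5'=0;\\
q=7:& A^3+\frac12k_2+\frac13k_3-\frac14k_4-\frac25k_5-\frac35k_5'+\frac16k_6=1,\\
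    & A^3-\frac12k_2+\frac13k_3-\frac14k_4+\frac35k_5+\frac75k_5'+\frac16k_6=0,\\
    & A^3+\frac12k_2-\frac23k_3+\frac34k_4-\frac25k_5-\frac85k_5'+\frac16k_6=0.
\end{array}
\]
For $q=5$ this gives $k_2=k_3+1$ and $A^3=\frac12-\frac16k_3-\frac14k_4$. For $q=6$
it gives $k_5'=1$ and $A^3=\frac15(1-k_5)$. For $q=7$ it gives
\[
\textstyle
k_2=1+k_5+2k_5',\quad k_3=1+k_4-k_5',\quad
A^3=\frac16-\frac1{12}k_4-\frac1{10}k_5-\frac1{15}k_5'-\frac16k_6.
\]
Since $A^3>0$, the number of solutions is $4$, $3$, $5$, $1$, $5$ for $q=3,\dots,7$,
respectively. Each solution determines the Hilbert series. The general members of the
families 1--18 give eighteen distinct solutions, hence all of them.
\end{proof}

\section{Minimal model program}
In this section $X$ is a $\QQ$-factorial terminal weak Fano threefold with
$-K_X\sim qA$ and $q\ge3$. We choose $K_X=-qA$. If $X\dashrightarrow V$ is a sequence
of steps of the $K$-MMP and $A_V$ is the transform of $A$, then $K_V=-qA_V$. For
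$q\ge4$ the MMP ends with a $\QQ$-Fano threefold, because the canonical class of
$\PP^1$ or of a smooth del Pezzo surface is not divisible by $q$. Congruences modulo
$q$ are taken in the ring of rational numbers with denominator prime to $q$.

\begin{lemma}
\label{lemma:congr}
Let $F$ be a prime divisor over $X$. Let $n'$ and $n$ be the indices of $X$ and $V$
at the generic points of the centers of $F$. Then $a(F,V)-a(F,X)$ is a non-negative
integer multiple of $q/(nn')$. In particular, $a(F,V)\equiv a(F,X)\bmod q$.
\end{lemma}

\begin{proof}
Let $\pi'\colon W\to X$ and $\pi\colon W\to V$ be a common resolution on which $F$
appears. The difference in question is the coefficient of $F$ in
\[
\pi'^*K_X-\pi^*K_V=q\,(\pi^*A_V-\pi'^*A).
\]
This divisor is effective \cite[Lemma~3.38]{KM}, and $nA_V$ and $n'A$ are Cartier at
the generic points of the centers.
\end{proof}

\begin{lemma}
\label{lemma:step}
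If $q>\rmax(X)$, then every birational step of the MMP starting from $X$ is a weighted
blowup $f\colon X\to V$ of a smooth point with weights $(1,w_1,w_2)$, where
$w_1+w_2=q$ and $\gcd(w_1,w_2)=1$. If $E$ is its exceptional divisor, then
\begin{equation}
\label{eq:blowup}
A=f^*A_V-E,\qquad A_V^3-A^3=A^2\cdot E=E^3=\frac1{w_1w_2}.
\end{equation}
The threefold $V$ is again weak Fano, and $\B(X)$ is obtained from $\B(V)$ by adding
those $w_i$ that are greater than $1$.
\end{lemma}

\begin{proof}
Suppose that the step $X\dashrightarrow V$ is a flip, or contracts a divisor to a curve
or to a singular point. Then there is a divisor $F$ whose center on $V$ is a flipped
curve or the image of the contracted divisor, and such that $a(F,V)=1/n$ in the
notation of Lemma~\ref{lemma:congr}. Indeed, for a curve we blow up its generic point,
and for a point we use Proposition~\ref{prop:terminal}\ref{t:min}. By
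\cite[Lemma~3.38]{KM} we have $0\le a(F,X)<a(F,V)$. Hence $q/(nn')\le 1/n$, that is,
$n'\ge q$. This contradicts our assumption.

So $f$ is as in Proposition~\ref{prop:terminal}\ref{t:smooth}. Its discrepancy
$w_1+w_2$ is divisible by $q$ by Lemma~\ref{lemma:congr}, and $w_i\le\rmax(X)<q$.
Therefore $w_1+w_2=q$, and \eqref{eq:blowup} follows. The divisor $f^*A_V=A+E$ is big
and is non-negative on the curves not contained in $E$. Hence $A_V$ is nef and big.
\end{proof}

\begin{corollary}
\label{cor:numerical}
Assume that $q>\rmax(X)$. Then $q$, $\B(X)$, and the Hilbert series of $\R(X,A)$ are
as in one of the cases {\rm 1--30}. If $q\ge8$, then $\rho(X)=1$. If $\rho(X)=1$,
then $\Cl(X)=\ZZ\cdot A$.
\end{corollary}

\begin{proof}
Let $q\ge8$, and let $Y$ be the $\QQ$-Fano threefold produced by the MMP. Since $q$
divides $\qQ(Y)$, Proposition~\ref{prop:QFano}\ref{Q:list} gives $\qQ(Y)=q$. If
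$X\ne Y$, then \eqref{eq:blowup} for the last step gives $w_1w_2A_Y^3>1$. But for
$q=8$, $9$, $11$, $13$, $17$, $19$ we have, respectively,
\[
\textstyle
w_1w_2\le 15,\ 20,\ 30,\ 42,\ 72,\ 90,\qquad
A_Y^3\le\frac1{15},\ \frac1{20},\ \frac1{30},\ \frac1{60},\ \frac1{210},\ \frac1{420}.
\]
Thus $X=Y$. Together with Lemma~\ref{lemma:RR} this proves the first two assertions.
If $\rho(X)=1$, then $\Cl(X)$ is torsion free by
Proposition~\ref{prop:QFano}\ref{Q:tors}, and $A$ is primitive because $NA^3<8$ in
all cases.
\end{proof}

\section{The anticanonical model}
\subsection{}
\label{not:model}
Until the end of Section~\ref{sect:main}, let $X$, $A$, $q$ be as in
Theorem~\ref{thm:main}. A small $\QQ$-factorialization does not change
$\R:=\R(X,A)$ and does not increase $\rmax$. So we assume that $X$ is
$\QQ$-factorial, and then Corollary~\ref{cor:numerical} places $X$ in one of the
cases 1--30. Put $r:=\rmax(X)$, and let $a_1\le a_2$ be the two smallest weights in
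the corresponding row of Table~\ref{table}.

Let $g\colon X\to X^\circ:=\Proj\R$ be the anticanonical morphism and put
$A^\circ:=g_*A$. Then $X^\circ$ has canonical singularities, $A^\circ$ is ample, and
$A=g^*A^\circ$. Kawamata--Viehweg vanishing and Serre duality give
$H^i(X^\circ,mA^\circ)=0$ for $i=1,2$ and all $m$. Hence $\R$ is a normal Gorenstein
domain with $\omega_\R\simeq\R(-q)$ \cite{Watanabe}.

By the \textit{index} of a point $P\in X^\circ$ we mean the Cartier index $n$ of
$A^\circ$ at $P$. If $\pp\subset\R$ is the homogeneous ideal of $P$, then $\R/\pp$ is
a subalgebra of finite codimension in $\CC[z]$, where $\deg z=n$. Therefore, for $m$
divisible by $n$,
\begin{equation}
\label{eq:point}
\R_m\subset\pp\quad\Longleftrightarrow\quad H^1_\mm(\R/\pp)_m\ne0.
\end{equation}

\begin{lemma}
\label{lemma:index}
The index of $P\in X^\circ$ equals the index of some point of $g^{-1}(P)$. So only
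finitely many points of $X^\circ$ have index $>1$, and their indices occur in $\B(X)$.
\end{lemma}

\begin{proof}
Let $n$ be the index of $P$. Near $P$, take the $\boldsymbol\mu_n$-cover obtained by
extracting an $n$-th root $\varphi$ of a local equation of $nA^\circ$. It has rational
singularities and a single point $P^\sharp$ over $P$. Choose an equivariant resolution
$\pi$ of the cover, with source $W$, such that $W\to X$ is a morphism and the reduced
fiber $D$ over $P^\sharp$ is a simple normal crossing divisor. For $i>0$ the map
$H^i(D,\CC)\to H^i(D,\OOO_D)$ is surjective by Hodge theory and factors through
$(R^i\pi_*\OOO_W)_{P^\sharp}=0$. So $H^i(D,\OOO_D)=0$. As $D$ is connected, the
Lefschetz formula \cite{BFQ} shows that $\boldsymbol\mu_n$ fixes a point $w\in D$.

Let $n'$ be the index of the image of $w$ in $X$, and let $\psi$ be a local equation of
$n'A$ there. Clearly $n'\mid n$. The semi-invariant function $\varphi^{n'}/\psi$ is a
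unit at the fixed point $w$, so it is invariant. Hence $n\mid n'$.
\end{proof}

\begin{proposition}
\label{prop:pair}
There is a regular sequence $\varphi_1\in\R_{a_1}$, $\varphi_2\in\R_{a_2}$.
\end{proposition}

\begin{proof}
We need members of $|a_1A^\circ|$ and $|a_2A^\circ|$ without common components. The
prime divisors on $X^\circ$ correspond to the prime divisors $D\subset X$ with
$A^2\cdot D>0$, and for these $A^2\cdot D\ge1/N$.

\smallskip\noindent\textit{Cases {\rm 1--4}.}
Here $a_1=a_2=1$, the divisor $2A$ is Cartier, and $A^3=(h-1)/2$, where $h:=\dim\R_1$.
Suppose that $|A^\circ|$ has a fixed component. Pass to a resolution on which the
movable part $|M|$ of $|A|$ is free, and write $A$ also for the pullback. Then
\[
A^2\cdot M\le A^3-\tfrac12=\tfrac12(h-2).
\]
If the image of the map given by $|M|$ is a curve, then $M$ is numerically a sum of at
least $h-1$ moving surfaces. So $A^2\cdot M\ge(h-1)/2$, which is impossible. If the
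image is a surface, then $M^2$ is numerically a sum of at least $h-2$ curves from a
covering family, so $A\cdot M^2\ge(h-2)/2$. If it is a threefold, then $h\ge4$ and
again $A\cdot M^2\ge M^3\ge h-3\ge(h-2)/2$. In the last two situations the Hodge index
theorem gives
\[
(A^2\cdot M)^2\ge A^3\,(A\cdot M^2)>\tfrac14(h-2)^2,
\]
a contradiction. So two general sections of $A$ will do.

\smallskip
In the other cases we show that $g_*S$ is a prime divisor for a general $S\in|a_1A|$.
Then we can take for $\varphi_1$ the equation of $S$ and for $\varphi_2$ any element
of $\R_{a_2}\setminus\varphi_1\R$. Such an element exists by the form of the Hilbert
series.

\smallskip\noindent\textit{Cases {\rm 5, 7, 8, 10--16}.}
Here $A^2\cdot S=A^3=1/N$, so $g_*S$ is prime.

\smallskip\noindent\textit{Cases {\rm 6, 9, 17--30}.}
If $\rho(X)=1$, then $S$ is prime, because $\Cl(X)=\ZZ\cdot A$ and $|mA|=\varnothing$
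for $0<m<a_1$. Let $\rho(X)>1$. By Corollary~\ref{cor:numerical} we are in the case
6, 9, 17, or 18. Let $f\colon X\to V$ be as in Lemma~\ref{lemma:step}. Comparing
baskets, we find that $V$ is in the case 5, 8, 14, or 15, with
$\{w_1,w_2\}=\{1,3\}$, $\{2,3\}$, $\{2,5\}$, or $\{3,4\}$, respectively. The same
comparison shows that $V$ admits no further contraction. So $\Cl(V)=\ZZ\cdot A_V$, and
all members of $|A_V|$ are prime.

We claim that $E\not\subset S$. In the cases 17 and 18 this holds because
$A^2\cdot E$, which is $1/10$ or $1/12$, exceeds $A^2\cdot S$, which is $1/15$ or
$1/30$. In the cases 6 and 9 we have $\dim|A|>0$, so the fixed part of $|A|$ is $kE$
for some $k\ge0$. Then
\[
0\le A\cdot(A-kE)^2=A_V^3-\frac{(k+1)^2}{w_1w_2}=\frac{3-(k+1)^2}{w_1w_2},
\]
whence $k=0$.

It remains to see that $f_*S$ is prime. This is clear if $a_1=1$. In the case 18 the
only alternative is $f_*S=2D$, where $D$ is the unique member of $|A_V|$. But then
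$f^*D-E=\frac12S$ belongs to $|A|$, which is empty.
\end{proof}

\section{One particular curve}
\subsection{}
\label{not:curve}
Put
\[
T:=\R/(\varphi_1,\varphi_2),\qquad \Gamma:=\Proj T\subset X^\circ,\qquad
\kappa:=q-a_1-a_2.
\]
Then $T$ is a two-dimensional Gorenstein ring with $\omega_T\simeq T(-\kappa)$. Degrees
of curves are taken with respect to $A^\circ$, so $\deg\Gamma=a_1a_2A^3$. Let
$n_1,\dots,n_l$ be the distinct entries of $\B(X)$ that do not divide $r$, and put
$\sigma:=\sum(n_i-1)$. We read off the following from Table~\ref{table}.
\begin{enumerate}
\item\label{tab:kappa}
Always $\kappa\ge1$. If $\sigma>0$, then $\kappa\ge2$.
\item\label{tab:sigma}
Except in the case 18, we have $\sigma\le2\min(\kappa,r)-2$.
\item\label{tab:deg}
Except in the case 18, if $\sigma>0$, then
$\deg\Gamma\le1/\operatorname{lcm}(n,n')$ for all entries $n,n'<r$ of $\B(X)$,
equal or not.
\end{enumerate}

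For a finitely generated graded $T$-module $M$, put
$\chi_M(m):=\chi(\Gamma,\widetilde{M(m)})$. This is a quasi-polynomial in $m$, equal
to $\dim M_m$ for $m\gg0$. Let $B$ be a two-dimensional graded quotient ring of $T$.
Then $H^1(\widetilde{B(m)})=H^2_\mm(B)_m$ is a quotient of $H^2_\mm(T)_m$, which
vanishes for $m>-\kappa$. Hence
\begin{equation}
\label{eq:positive}
\chi_B(0)\ge1,\qquad \chi_B(m)\ge0\quad\text{for $m>-\kappa$}.
\end{equation}
Moreover,
\begin{equation}
\label{eq:periodic}
\chi_B(m)=m\deg(\Proj B)+\sum_n\varepsilon_n(m),
\end{equation}
where $n$ runs over the indices of the points of $\Gamma$ and the function
$\varepsilon_n$ has period $n$. To see this, filter $B$ by shifts of coordinate rings
of integral curves, of points, and of the vertex. A point of index $n$ contributes an
$n$-periodic function. For a curve we may pass to the normalization, which changes
$\chi$ only by contributions of points. The normalization has the form
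$\bigoplus H^0(C,\lfloor m\Delta\rfloor)$, where $C$ is a smooth curve and the
$\QQ$-divisor $\Delta$ is the pullback of $A^\circ$. For this ring
\eqref{eq:periodic} is the Riemann--Roch formula.

\begin{lemma}
\label{lemma:two}
If $\kappa\ge2$, then an irreducible component $C$ of $\Gamma_{\mathrm{red}}$ contains
at most two points of index $>1$. So $\deg C$ is a multiple of
$1/\operatorname{lcm}(n,n')$, where $n$ and $n'$ are the indices of two points of $C$.
\end{lemma}

\begin{proof}
Let $B$ be the coordinate ring of $C$. The sheaves $\mathscr L_m:=\widetilde{B(m)}$
are torsion free of rank one, and $H^1(\mathscr L_m)=0$ for $m\ge-1$. Hence
$C\simeq\PP^1$ and $\deg\mathscr L_{\pm1}\ge-1$. The multiplication
$\mathscr L_1\otimes\mathscr L_{-1}\to\OOO_C$ is non-zero and vanishes at every point
of index $>1$. So there are at most two such points.
\end{proof}

\begin{lemma}[cf. \cite{CFHR}]
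\label{lemma:duality}
Let $P\in\Gamma$ be a point whose index $n$ divides $r$. Suppose that all elements of
$T_r$ vanish at $P$. Then $T$ has a two-dimensional graded quotient ring $B$ such that
for all $m\in\ZZ$
\begin{equation}
\label{eq:duality}
\chi_B(m)+\chi_B(r-m)\le
\begin{cases}
1&\text{if $n\mid m$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\pp\subset T$ be the ideal of $P$. Since $H^1_\mm(T)=0$, it follows from
\eqref{eq:point} that $H^2_\mm(\pp)_r\ne0$. By local duality there is a non-zero
homomorphism $\theta\colon\pp\to\omega_T$ of degree $-r$. Let $I$ be its annihilator
and put $B:=T/I$. Up to a shift, $B$ is a submodule of $\Hom(\pp,\omega_T)$. So all its
associated primes have dimension $2$, and hence
\[
\dim(\omega_B)_m=\dim H^2_\mm(B)_{-m}=-\chi_B(-m)\quad\text{for $m\gg0$}.
\]
The image of $\theta$ lies in $\Hom(B,\omega_T)=\omega_B$. The kernel of $\theta$ lies
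in $I$, because $x\theta(y)=y\theta(x)$ for $x,y\in\pp$. Therefore
\[
\dim B_m-\dim(T/\pp)_m\le\dim(\pp/\pp\cap I)_m\le\dim(\omega_B)_{m-r}.
\]
This is \eqref{eq:duality} for $m\gg0$. By \eqref{eq:periodic} both sides of
\eqref{eq:duality} are periodic in $m$, so it holds for all $m$.
\end{proof}

\begin{proposition}
\label{prop:third}
There is a non-zero-divisor $\varphi_3\in T_r$. If $r>1$, it can be chosen so that it
vanishes at no point of index $r$ on $\Gamma$.
\end{proposition}

\begin{proof}
Since $T$ is Cohen--Macaulay, an element is a non-zero-divisor as soon as it vanishes
identically on no component of $\Gamma_{\mathrm{red}}$.

\smallskip\noindent\textit{Cases with $\sigma=0$.}
All indices divide $r$. If $T_r$ has a base point, then for $B$ as in
Lemma~\ref{lemma:duality} we have $\chi_B(r)>\chi_B(0)\ge1$ by \eqref{eq:periodic}
and \eqref{eq:positive}. This contradicts \eqref{eq:duality} for $m=0$. So a general
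element of $T_r$ will do.

\smallskip\noindent\textit{Cases with $\sigma>0$ other than {\rm 18}.}
Suppose that $T_r$ has a base point of index $r$, and take $B$ as in
Lemma~\ref{lemma:duality}. Put $\eta(m):=\chi_B(m)-\chi_B(m-r)$. If
$|m-r|<\min(\kappa,r)$, then \eqref{eq:duality} and \eqref{eq:positive} give
$\chi_B(m)\le0\le\chi_B(m-r)$, and so $\eta(m)\le0$. By
\ref{not:curve}\ref{tab:sigma}, $\eta$ is therefore non-positive at $\sigma+1$
consecutive integers $m_0,\dots,m_0+\sigma$. On the other hand, by \eqref{eq:periodic},
$\eta$ is the sum of the constant $r\deg(\Proj B)$ and of functions of mean zero with
periods $n_1,\dots,n_l$. Hence
\[
\sum_{i_1=0}^{n_1-1}\cdots\sum_{i_l=0}^{n_l-1}\eta(m_0+i_1+\dots+i_l)
=n_1\cdots n_l\,r\deg(\Proj B)>0,
\]
a contradiction.

Thus a general $\varphi_3\in T_r$ vanishes at no point of index $r$. We are done if
every component of $\Gamma$ contains such a point. If a component $C$ does not, then
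$\deg C\ge\deg\Gamma$ by Lemma~\ref{lemma:two} and \ref{not:curve}\ref{tab:deg}. So
$\Gamma$ is irreducible and generically reduced, and $T$ is a domain. Since $T_r\ne0$
by the form of the Hilbert series, $\varphi_3$ is again a non-zero-divisor.

\smallskip\noindent\textit{Case {\rm 18}.}
Here $r=5$ and $\deg\Gamma=1/10$. By Lemma~\ref{lemma:two} the degree of a component
is $1/20$, $1/15$, $1/12$, or $1/10$. Counted with multiplicities, the degrees add up
to $1/10$, so only $1/20$ and $1/10$ can occur. Hence every component contains a point
of index $5$, a point of index $2$ or $4$, and no other point of index $>1$. Suppose
that $T_5$ has a base point of index $5$, and take $B$ as in Lemma~\ref{lemma:duality}.
As above, $\chi_B(5)\le0$ and $\chi_B(4)\le0$. All periods in \eqref{eq:periodic}
divide $4$ or $5$, so
\[
\chi_B(9)=\chi_B(5)+\chi_B(4)-\chi_B(0)<0.
\]
This contradicts \eqref{eq:positive}. So a general element of $T_5$ will do.
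\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:main}
\subsection{}
\label{not:points}
Put $U:=T/(\varphi_3)$. This is a one-dimensional Gorenstein ring with
$\omega_U\simeq U(r-\kappa)$. Remove $a_1$, $a_2$, and $r$ from the list of weights.
For a hypersurface of degree $d$ two weights $u$, $v$ remain, and they can be ordered
as in Table~\ref{table}, so that $d=ev$ with $e=2$ or $3$. For a weighted projective
space one weight $u$ remains, and we put $e:=1$. In both situations
\begin{equation}
\label{eq:U}
\mathrm{p}_U(t)=\frac{1+t^v+\dots+t^{(e-1)v}}{1-t^u}.
\end{equation}

\begin{claim}
The index $n$ of any point of $\Proj U$ divides $u$.
\end{claim}

\begin{proof}
By Lemma~\ref{lemma:index} and the choice of $\varphi_3$, either $n=1$ or $n$ is an
entry of $\B(X)$ smaller than $r$. If $u\le2$, the table shows that all such numbers
divide $u$. Let $u\ge3$. We have $U_m\ne0$ for all large multiples $m$ of $n$. So, by
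\eqref{eq:U}, the subgroup of $\ZZ/u\ZZ$ generated by $n$ is contained in
$\{0,v,\dots,(e-1)v\}$. By the table this set contains no non-zero subgroup. Thus
$u\mid n$. Since $n\le5$, we get $n=u$.
\end{proof}

\begin{claim}
There is a non-zero-divisor $\varphi_4\in U_u$.
\end{claim}

\begin{proof}
Otherwise $U_u$ is contained in the ideal $\pp\subset U$ of a point. By the previous
claim and \eqref{eq:point} we have $H^1_\mm(U/\pp)_u\ne0$. By local duality
$\Hom(U/\pp,\omega_U)_{-u}\ne0$, that is, $\pp$ annihilates a non-zero element of $U$
of degree $r-\kappa-u$. This degree is negative except in the cases 2, 3, and 6, where
it is zero. In those cases we get $\pp=0$, which contradicts $U_u\ne0$.
\end{proof}

The ring $U/(\varphi_4)$ is Artinian and Gorenstein, and its Hilbert series is
$1+t^v+\dots+t^{(e-1)v}$. If $e=1$, then $\R$ is generated by lifts of
$\varphi_1,\dots,\varphi_4$. So it is a polynomial ring with weights $a_1$, $a_2$, $r$,
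$u$.

If $e>1$, then $U/(\varphi_4)$ is generated by one element $\varphi_5$ of degree $v$.
This is obvious for $e=2$, and for $e=3$ we have $\varphi_5^2\ne0$ because the socle is
one-dimensional. Hence the four-dimensional domain $\R$ is generated by five elements
of degrees $a_1$, $a_2$, $r$, $u$, $v$. The ideal of relations is a prime of height one
in a polynomial ring, so it is principal. The Hilbert series shows that its generator
has degree $d$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:8}}
Put $q:=\qQ(X)\ge8$ and write $-K_X\qq qA$. A small $\QQ$-factorialization of $X$ of
Picard rank $1$ must coincide with $X$. So we may assume that $X$ is $\QQ$-factorial.
The MMP produces a $\QQ$-Fano threefold $Y$ whose Fano index is divisible by $q$. By
Proposition~\ref{prop:QFano}\ref{Q:list} we have $\qQ(Y)=q$, $\Cl(Y)=\ZZ\cdot A_Y$, and
$\rmax(Y)<q$. Thus $K_X+qA$ is linearly equivalent to a combination of contracted
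divisors. These divisors are numerically independent, so $-K_X\sim qA$. Also
$A^3\le A_Y^3$, because $\R(X,A)\subset\R(Y,A_Y)$.

If $\rmax(X)<q$, the theorem follows from Corollary~\ref{cor:numerical} and
Theorem~\ref{thm:main}. From now on we assume that $\rmax(X)>q$ and derive a
contradiction.

\begin{claim}
\label{claim:list}
We have $q=8$, and $\B(X)$ is one of
\[
(3^2,5,9),\quad(3,5,11),\quad(3,9),\quad(7,11),\quad(7,13),\quad(11).
\]
\end{claim}

\begin{proof}
We use \cite[Lemma~3.5]{P10}. That lemma is stated for terminal Fano threefolds of
arbitrary Picard rank. Its proof is an enumeration, for
$q\in\{8,9,10,11,13,17,19\}$, of all baskets for which the orbifold Riemann--Roch
formula is compatible with the conditions
\begin{gather*}
-K_X\cdot c_2(X)\ge0,\qquad\gcd(q,N)=1,\qquad NA^3\in\ZZ_{>0},\qquad-K_X^3\le125/2,\\
\chi(\OOO_X)=1,\qquad\chi(mA)=0\ \text{ for $-q<m<0$},\qquad
\chi(mA)\ge0\ \text{ for $m>0$}.
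\end{gather*}
All of them hold for our $X$. The first is \cite[Theorem~1.2]{KMMT}, and the next two
follow from Proposition~\ref{prop:terminal}\ref{t:cl}. The fourth follows from
$-K_X^3\le-K_Y^3\le11^3/30$, and the rest from Kawamata--Viehweg vanishing.

The baskets in the resulting list that have an entry greater than $q$ are the six above,
with $q=8$, and $(2,5,13)$, with $q=9$. In the last case $A^3=9/130$
\cite[proof of Proposition~3.6]{P10}, which contradicts $A^3\le A_Y^3\le1/20$.
\end{proof}

By Theorem~\ref{thm:main}, $Y$ is a hypersurface from the family 19, 20, or 21.

\begin{claim}
\label{claim:cA}
Every singular point of $Y$ is a cyclic quotient or has type $\mathrm{cA}/n$ with
$n=1$ or $3$.
\end{claim}

\begin{proof}
Away from its vertex, the affine cone over $Y$ is locally the product of an index one
cover and a disc. Let $d$ be the degree of $Y$, and let $r\in\{5,7\}$ be the largest
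weight, so that $r<d<2r$. The point of index $r$ is the last coordinate point. It is a
cyclic quotient, so the cone is smooth over it. Hence the equation of $Y$ contains the
monomial $x_rx_{d-r}$, where $\deg x_k=k$. After a change of coordinates the equation
is $x_rx_{d-r}+\phi=0$, where $\phi$ depends only on the other three variables. So every
singular index one cover is of type $\mathrm{cA}$. As all indices are odd, the claim
follows from the classification of terminal singularities \cite{Reid}.
\end{proof}

We now use a variant of Shokurov's difficulty \cite{Shokurov} that takes
Lemma~\ref{lemma:congr} into account. For a threefold $V$ occurring in our MMP, put
\[
\nu(V):=\#\bigl\{F\ \big|\ a(F,V)\le\tfrac12,\quad a(F,V)\equiv5\bmod8\bigr\}.
\]
By Lemma~\ref{lemma:congr} this number does not increase in the course of the MMP. The
center of such a divisor $F$ is a point of odd index $n>1$, and $a(F,V)=j/n$ with
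$j\equiv5n\bmod8$. So points of index $3$, $9$, and $11$ contribute nothing. By
Proposition~\ref{prop:terminal}\ref{t:quot}, a cyclic quotient point of index
$n\equiv5$ or $7\bmod8$ contributes at least $1$, with $j=1$ or $3$, respectively. It
contributes exactly $1$ if $n=5$, $7$, or $13$. Thus $\nu(Y)=1$ in the cases 19 and 20,
and $\nu(Y)=2$ in the case 21.

\begin{claim}
\label{claim:nu}
We have $\nu(X)\ge\nu(Y)+1$.
\end{claim}

\begin{proof}
Since $X\ne Y$ and $\rho(Y)=1$, the last step of the MMP is a divisorial contraction
$Z\to Y$. By Lemma~\ref{lemma:congr} its discrepancy has the form $a/n$, where $n$ is
the index of the center and $8\mid a$. So the center is not a curve. By
Proposition~\ref{prop:terminal}\ref{t:quot} it is not a cyclic quotient singularity
either; in particular, the points of index $5$ and $7$ persist on $Z$. By
Claim~\ref{claim:cA} and Proposition~\ref{prop:terminal}\ref{t:smooth}--\ref{t:cA}, the
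exceptional divisor contains cyclic quotient points of indices $w_1$ and $w_2$ with
$8\mid w_1+w_2$. Both indices are odd, so one of them is congruent to $5$ or $7$ modulo
$8$. Hence $\nu(X)\ge\nu(Z)\ge\nu(Y)+1$.
\end{proof}

For the baskets in Claim~\ref{claim:list} we have $\nu(X)\le1$, except that $\nu(X)=2$
for $(7,13)$. By Claim~\ref{claim:nu}, therefore, $\B(X)=(7,13)$ and $\nu(Y)=1$. Then
$Y$ has a point of index $3$, and so there is a divisor $F$ with
$a(F,Y)=1/3\equiv3\bmod8$. By Lemma~\ref{lemma:congr} we have $0<a(F,X)\le1/3$ and
$a(F,X)=j/n$, where $n=7$ or $13$ and $j\equiv3n\bmod8$. But then $j/n\ge5/7$ or
$j/n\ge7/13$, respectively. This contradiction proves Theorem~\ref{thm:8}. \qed

\end{document}
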